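\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OP}{\mathcal{O}_P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\isomto}{\stackrel{\simeq}{\longrightarrow}}
\newcommand{\sn}{\smallskip\noindent}

\title{An elementary computation of the additive Somekawa $K$-group}
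\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiranouchi identified the Somekawa $K$-group of one additive group and $n$
multiplicative groups over a perfect field with the space of absolute
K\"ahler $n$-forms of that field. We give a short proof which needs only the
classical residue theorem for $1$-forms on a curve and the basic properties
of differentials. We also show that the constant $2$ in the modulus
condition can be replaced by any constant greater than $1$ without changing
the group.
\end{abstract}

\section{Introduction}

S.~Bloch and H.~Esnault (\cite{BE03a}, \cite{BE03b}) found that the space
$\Omega_k^n$ of absolute K\"ahler differentials of a field $k$ is a group of
additive $0$-cycles, much as the Milnor $K$-group is a higher Chow group of
$0$-cycles. By a theorem of K.~Kato and M.~Somekawa (\cite{Som90},
Thm.~1.4), the Milnor $K$-group has another description
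\begin{equation}\label{eq:KS}
  K(k;\Gm,\ldots,\Gm)\isomto K_n^M(k)
\end{equation}
in terms of symbols over the finite extensions of $k$, subject to the
projection formula and Weil reciprocity. T.~Hiranouchi \cite{Hir14} extended
the left hand side so as to admit a factor $\Ga$
(Def.~\ref{def:Somekawa} below). His main theorem, in which our $n$ is
written $q-1$, is the following.

\begin{theorem}[\cite{Hir14}, Thm.~1.1; Thm.~\ref{thm:main} below]
For every perfect field $k$ and every $n\ge 0$, there is a canonical
$k$-linear isomorphism
\[
  K(k;\Ga,\overbrace{\Gm,\ldots,\Gm}^{n})\isomto\Omega_k^{n}.
\]
\end{theorem}

The proof in \cite{Hir14} constructs a map in each direction. The map out of
$\Omega_k^n$ depends on the isomorphism \eqref{eq:KS} and on the
presentation of $\Omega_k^n$ by the Cathelineau relation (\cite{BK86},
Lem.~4.2; \cite{BE03a}, Lem.~4.1). The map into $\Omega_k^n$ depends on
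R\"ulling's residue theorem for forms of higher degree \cite{Rue07}, on a
comparison of residues with the boundary maps of Milnor $K$-theory
\cite{BT73}, and on a case-by-case expansion at the poles of the additive
entry.

We use the same two maps, but none of these inputs. Two observations make
this possible.

\sn
\textit{The modulus condition is a divisibility.}
At any point of a curve, $\dlog g$ is divisible by $1-g$ in the ring of
logarithmic forms. The modulus condition of \cite{Hir14} says exactly that
$g_0^2(1-g_1)\cdots(1-g_n)(1-f)$ is regular at the poles of $g_0$. So the
form $g_0\dlog g_1\cdots\dlog g_n\dlog f$ attached to a reciprocity relation
is logarithmic everywhere, and vanishes as a logarithmic form at those
poles. Each of its residues can then be read off from a ring homomorphism.

\sn
\textit{Alternation is a relation with one term.}
Once the symbol is known to give a derivation in each variable, it is
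defined on $(\Omega^1_k)^{\otimes n}$. To make it alternating, it is then
enough to kill some nonzero multiple of $dx\otimes dx$. Weil reciprocity for
the functions $t-x$ and $(t-1)/(t+1)$ on $\PP^1$ does so, because all its
terms but one have an entry $\pm1$.

\smallskip
The remaining ideas come from earlier work. That $x\mapsto x\otimes x$ should
be treated as a derivation is the idea behind \cite{BE03a}, Lemma~4.1, and
logarithmic forms serve to prove reciprocity in Section~5 of the same paper.
The function which gives us additivity is a homogeneous version of the one
used in \cite{Hir14} for the Cathelineau relation. Explicit rational curves
are the usual source of Steinberg-type relations (\cite{Som90},
\cite{Tot92}). We obtain residues of absolute forms from relative ones as
Park does in \cite{Par09}, Section~1. The closing argument with traces is
that of \cite{BE03a} and \cite{Hir14}. All these steps are proved in full
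below.

\sn
\textit{Outline of this paper.}
Section~\ref{sec:local} contains the reciprocity law for differential forms.
In Section~\ref{sec:Somekawa} we recall the $K$-group and prove the theorem.
As a complement, we then determine how the group depends on the constant in
the modulus condition (Cor.~\ref{cor:M}). The further results of
\cite{Hir14} on Witt vectors, Chow groups and Jacobians are not treated
here.

\smallskip
In what follows $k$ is a perfect field. A \textit{curve} is smooth,
projective and connected, but need not be geometrically connected. We write
$\Omega_R^\bullet=\Omega_{R/\Z}^\bullet$ and $\dlog x=dx/x$, omit the sign
$\wedge$, and give $0$ the valuation $\infty$.

Analogous isomorphisms are known for the $K$-groups of reciprocity functors
by Ivorra and R\"ulling (\cite{IR17}, Thm.~5.4.7), and for tensor products
of modulus presheaves by R\"ulling, Sugiyama and Yamazaki (\cite{RSY22},
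Thm.~5.19). See \cite{Koi21} and \cite{HS26} for refinements in small
characteristic. Those groups are defined by different relations. The recent
treatment \cite{HS26} again goes through the Cathelineau presentation.

\section{Differential forms and local symbols}\label{sec:local}

Let $C$ be a curve over $k$ with function field $K$. For a closed point $P$,
write $\OP$, $v_P$ and $k(P)$ for the local ring, the valuation and the
residue field. The classical residue is the $k$-linear map
$\res_P:\Omega^1_{K/k}\to k(P)$ which, for any uniformizer $\pi$ at $P$,
sends $h\,d\pi/\pi$ to the constant term of $h\in k(P)(\!(\pi)\!)$.

\begin{theorem}[Residue theorem; \cite{Ser88}, Chap.~II, and \cite{Tat68}]
\label{thm:res}
For $\eta\in\Omega^1_{K/k}$, almost all $\res_P\eta$ are zero, and
$\sum_P\Tr_{k(P)/k}\res_P\eta=0$.
\end{theorem}

For $f\in K^\times$, the \textit{local symbols} of $\Ga$ and $\Gm$ are
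\begin{align*}
  \partial^+_P(g,f)&:=\res_P(g\,df/f) && (g\in K),\\
  \partial^\times_P(g,f)&:=(-1)^{v_P(g)v_P(f)}
     \bigl(g^{v_P(f)}/f^{v_P(g)}\bigr)(P) && (g\in K^\times).
\end{align*}

\begin{definition}\label{def:adm}
Let $g_0\in K$ and $g_1,\ldots,g_n,f\in K^\times$, with $n\ge1$. We call
$(g_0,\ldots,g_n;f)$ \textit{admissible} if every closed point $P$ falls
under one of the following two cases. In each case we define a
\textit{local term} $s_P\in k(P)\otimes_\Z(k(P)^\times)^{\otimes n}$.

\sn
(a) $g_0\in\OP$, and there is an index $i\ge1$ such that
$g_j\in\OP^\times$ for all $j\ne0,i$. Then
\[
  s_P:=g_0(P)\otimes\cdots\otimes\partial_P^\times(g_i,f)
       \otimes\cdots\otimes g_n(P).
\]
(b) $g_0\notin\OP$, all of $g_1,\ldots,g_n$ lie in $\OP^\times$, and the
\textit{modulus condition}
\begin{equation}\label{eq:modulus}
  2v_P(g_0)+\sum_{i=1}^n v_P(1-g_i)+v_P(1-f)\ge0
\end{equation}
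holds. Then
$s_P:=\partial_P^+(g_0,f)\otimes g_1(P)\otimes\cdots\otimes g_n(P)$.

\sn
For $n=0$, every pair $(g_0;f)$ is admissible, and
$s_P:=\partial^+_P(g_0,f)$.
\end{definition}

If $g_0\in\OP$ and $g_1,\ldots,g_n\in\OP^\times$, then placing the local
symbol in any one of the positions $0,\ldots,n$ gives
$v_P(f)\,g_0(P)\otimes\cdots\otimes g_n(P)$. Hence $s_P$ does not depend on
the choice of $i$, and it is zero for almost all $P$.

For the rest of this section let $\Char(k)=0$. For a finite extension $E/F$
of fields of characteristic $0$ we have
$\Omega_E^\bullet=E\otimes_F\Omega_F^\bullet$, and the trace
$\Tr_{E/F}:\Omega_E^\bullet\to\Omega_F^\bullet$ is
$\Tr_{E/F}\otimes\Id$. Inside $\Omega^\bullet_{\overline F}$ it is the sum
over the $F$-embeddings $E\to\overline F$. It is therefore transitive and
$\Omega_F^\bullet$-linear on both sides, and
\begin{equation}\label{eq:norm}
  \Tr_{E/F}\dlog x=\dlog N_{E/F}x\qquad(x\in E^\times).
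\end{equation}

Let $\pi\in K$ be a uniformizer at a closed point $P$, and put
$\eps:=\dlog\pi$. The map $\pi:C\to\PP^1_k$ is \'etale at $P$, so
\begin{equation}\label{eq:split}
  \Omega^1_{\OP}=(\OP\otimes_k\Omega^1_k)\oplus\OP\,d\pi .
\end{equation}
Localizing and taking exterior algebras, we get
\[
  \Omega_K^\bullet=K\otimes_k\Lambda,\qquad\text{where}\quad
  \Lambda:=\Omega_k^\bullet\oplus\Omega_k^\bullet\,\eps .
\]
For $n\ge0$, let
$\rho:\Omega_K^{n+1}\to\Omega_k^n\otimes_k\Omega^1_{K/k}$ be the $K$-linear
map which kills $\Omega_k^{n+1}$ and sends $\alpha\eps$ to
$\alpha\otimes\bar\eps$ for $\alpha\in\Omega_k^n$. Here the bar denotes the
image in $\Omega^1_{K/k}$. Then $\rho(\alpha\eta)=\alpha\otimes\bar\eta$ for
all $\alpha\in\Omega_k^n$ and $\eta\in\Omega_K^1$. Such products span
$\Omega_K^{n+1}$, so $\rho$ depends neither on $\pi$ nor on $P$. Put
\[
  \Res_P:=(\Id\otimes\res_P)\circ\rho:\
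  \Omega_K^{n+1}\longrightarrow\Omega_k^n\otimes_kk(P)=\Omega^n_{k(P)}.
\]
Tensoring Theorem~\ref{thm:res} with $\Omega_k^n$ gives
\begin{equation}\label{eq:sum}
  \sum_P\Tr_{k(P)/k}\Res_P\omega=0\qquad(\omega\in\Omega_K^{n+1}).
\end{equation}

The subring $L:=\OP\otimes_k\Lambda$ of $\Omega_K^\bullet$ is the ring of
\textit{logarithmic forms} at $P$. Evaluating the coefficients at $P$ is a
ring homomorphism with kernel $\pi L$,
\[
  L\longrightarrow k(P)\otimes_k\Lambda
  =\Omega^\bullet_{k(P)}\oplus\Omega^\bullet_{k(P)}\,\eps,
  \qquad\omega\mapsto\omega|_P .
\]

\begin{lemma}\label{lem:log}
$\mathrm{(i)}$ For $\omega\in L\cap\Omega_K^{n+1}$, the residue
$\Res_P\omega$ is the coefficient of $\eps$ in $\omega|_P$.

\sn
$\mathrm{(ii)}$ If $g=u\pi^e$ with $u\in\OP^\times$, then $\dlog g\in L$ and
$(\dlog g)|_P=\dlog u(P)+e\eps$.

\sn
$\mathrm{(iii)}$ For every $g\in K^\times$, we have $\dlog g\in(1-g)L$.
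\end{lemma}

\begin{proof}
(i) Both sides vanish on $\OP\otimes_k\Omega_k^{n+1}$, and both send
$h\alpha\eps$ to $h(P)\alpha$ for $h\in\OP$ and $\alpha\in\Omega_k^n$.

(ii) By \eqref{eq:split} we can write $du=\sum_jh_j\alpha_j+h\,d\pi$ with
$h_j,h\in\OP$ and $\alpha_j\in\Omega^1_k$. Since $d\pi=\pi\eps$, we have
$du\in L$ and $(du)|_P=\sum_jh_j(P)\alpha_j$. This sum is also the image of
$du$ under $\Omega^1_{\OP}\to\Omega^1_{k(P)}$, which is $d(u(P))$. Now use
$\dlog g=u^{-1}du+e\eps$.

(iii) We may suppose $g\neq1$. If $v_P(1-g)\le0$, then $L\subset(1-g)L$ and
(ii) applies. Otherwise $g$ is a unit, and we apply (ii) to $1-g$ in the
identity $\dlog g=-g^{-1}(1-g)\dlog(1-g)$.
\end{proof}

Write
$\delta(x_0\otimes x_1\otimes\cdots\otimes x_n):=x_0\dlog x_1\cdots\dlog x_n$.

\begin{proposition}\label{prop:rec}
If $n\ge1$ and $(g_0,\ldots,g_n;f)$ is admissible, then
$\sum_P\Tr_{k(P)/k}\delta(s_P)=0$.
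\end{proposition}

\begin{proof}
Put $\omega:=g_0\dlog g_1\cdots\dlog g_n\dlog f$. By \eqref{eq:sum} it
suffices to show that $\Res_P\omega=\delta(s_P)$ for each $P$.

In case (a), write $g_i=u\pi^e$ and $f=w\pi^l$ with $u,w\in\OP^\times$. By
Lemma~\ref{lem:log}~(ii), $\omega$ lies in $L$ and
\[
  \omega|_P=g_0(P)\dlog g_1(P)\cdots\bigl(\dlog u(P)+e\eps\bigr)\cdots
  \dlog g_n(P)\,\bigl(\dlog w(P)+l\eps\bigr).
\]
Exchanging the $i$-th $1$-form with the last one changes the sign of such a
product. So the coefficient of $\eps$ is
\[
  g_0(P)\dlog g_1(P)\cdots\bigl(l\dlog u(P)-e\dlog w(P)\bigr)\cdots
  \dlog g_n(P).
\]
This is $\Res_P\omega$ by Lemma~\ref{lem:log}~(i), and it is $\delta(s_P)$
because $\partial_P^\times(g_i,f)=\pm u(P)^lw(P)^{-e}$.

In case (b), the modulus condition \eqref{eq:modulus} and $v_P(g_0)<0$ give
\begin{equation}\label{eq:div}
  g_0(1-g_1)\cdots(1-g_n)(1-f)\in\pi\OP .
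\end{equation}
Hence $\omega\in\pi L$ by Lemma~\ref{lem:log}~(iii), and $\Res_P\omega=0$. It
remains to see that $s_P=0$. This is clear if $g_i(P)=1$ for some $i\ge1$.
Otherwise all the $1-g_i$ are units, so
$g_0\dlog f\in g_0(1-f)L\subset\pi L$. Then
$\partial_P^+(g_0,f)=\Res_P(g_0\dlog f)=0$.
\end{proof}

\section{Somekawa $K$-groups}\label{sec:Somekawa}

The perfect field $k$ may again have any characteristic. The following is
Definition~3.4 of \cite{Hir14}, written out for the groups
$\Ga,\Gm,\ldots,\Gm$.

\begin{definition}\label{def:Somekawa}
The group $A_n(k):=K(k;\Ga,\Gm,\ldots,\Gm)$, with $n$ copies of $\Gm$, is the
quotient of
\[
  \bigoplus_{E/k:\ \mathrm{finite}}E\otimes_\Z(E^\times)^{\otimes n}
\]
by the two families of relations below. The class of
$x_0\otimes\cdots\otimes x_n$ in the summand of $E$ is denoted by
$\{x_0,\ldots,x_n\}_{E/k}$.

\sn
(PF) Let $F\subset E$ be finite extensions of $k$, and suppose that
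$x_j\in F$ for all $j\ne i$. Then
\[
  \{x_0,\ldots,x_i,\ldots,x_n\}_{E/k}
  =\{x_0,\ldots,\nu(x_i),\ldots,x_n\}_{F/k},
\]
where $\nu=\Tr_{E/F}$ if $i=0$ and $\nu=N_{E/F}$ if $i\ge1$.

\sn
(WR) $\sum_Ps_P=0$ for every admissible tuple on every curve over $k$
(Def.~\ref{def:adm}).
\end{definition}

Multiplying $x_0$, respectively $g_0$, by an element of $k^\times$ preserves
both families. Thus $A_n(k)$ is a $k$-vector space through the additive
entry. If $E/k$ is finite, a curve over $E$ is also a curve over $k$, with
the same local symbols. So $\{\cdots\}_{E'/E}\mapsto\{\cdots\}_{E'/k}$
defines a homomorphism $N_{E/k}:A_n(E)\to A_n(k)$.

\begin{theorem}\label{thm:main}
For every perfect field $k$ and every $n\ge0$, the formula
\[
  \psi(\{x_0,x_1,\ldots,x_n\}_{E/k})
  :=\Tr_{E/k}(x_0\dlog x_1\cdots\dlog x_n)
\]
defines an isomorphism of $k$-vector spaces $\psi:A_n(k)\isomto\Omega_k^n$.
\end{theorem}

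\begin{proof}
For $n=0$, the map $\psi$ is well defined by transitivity of the trace and
Theorem~\ref{thm:res}, and $x\mapsto\{x\}_{k/k}$ is its inverse by (PF). If
$n\ge1$ and $\Char(k)=p>0$, then each $x_1\in E^\times$ is a $p$-th power
$y^p$. Both sides vanish, since $d(y^p)=0$ and
$\{x_0,y^p,\ldots\}_{E/k}=\{px_0,y,\ldots\}_{E/k}=0$. From now on let
$n\ge1$ and $\Char(k)=0$.

\sn
\textit{Definition of $\phi$}:
We construct a $k$-linear map $\phi=\phi_k:\Omega_k^n\to A_n(k)$ such that
\begin{equation}\label{eq:phi}
  \phi(x_0\dlog x_1\cdots\dlog x_n)=\{x_0,x_1,\ldots,x_n\}_{k/k}.
\end{equation}
We apply (WR) twice, both times on $\PP^1_k$ with $f=1/t$. For this $f$ we
have $\partial^\times_c(g,f)=c^{v_c(g)}$ at each point $c\in k^\times$. The
entries $g_j$ which are not specified are arbitrary constants
$x_j\in k^\times$, and they are shown as dots.

Fix $i\ge1$. For $x\in k^\times$ put $D(x):=\{x,\ldots,x,\ldots\}_{k/k}$,
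with $x$ in the positions $0$ and $i$, and put $D(0):=0$. Multilinearity
gives $D(xy)=xD(y)+yD(x)$. Let $h\in k(t)^\times$ have only $k$-rational
zeros and poles, and suppose $v_\infty(1-h)\ge2$. The tuple with $g_0=t$ and
$g_i=h$ is admissible, since (b) holds at $\infty$ and (a) holds elsewhere.
We have $s_0=0$ because $g_0(0)=0$, and $s_\infty=0$ because $h(\infty)=1$.
So (WR) reads
\begin{equation}\label{eq:add}
  \sum_{c\in k}v_c(h)D(c)=0.
\end{equation}
For $a,b\in k$, the choice
\[
  h=\frac{(t-a)(t-b)}{t(t-a-b)}=1+\frac{ab}{t(t-a-b)}
\]
gives $D(a+b)=D(a)+D(b)$. Hence the map
$(x_1,\ldots,x_n)\mapsto\{x_1\cdots x_n,x_1,\ldots,x_n\}_{k/k}$, extended by
zero to $k^n$, is a derivation in each variable. By the universal property
of $\Omega_k^1$, it induces a $k$-linear map
\[
  \Phi:\Omega_k^1\otimes_k\cdots\otimes_k\Omega_k^1\to A_n(k),\qquad
  \dlog x_1\otimes\cdots\otimes\dlog x_n\mapsto\{1,x_1,\ldots,x_n\}_{k/k}.
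\]

Next let $1\le i<n$ and $x\in k\smallsetminus\{0,\pm1\}$, and take
\[
  g_0=1,\qquad g_i=t-x,\qquad g_{i+1}=\frac{t-1}{t+1}.
\]
The divisors of $g_i$ and $g_{i+1}$ are disjoint, so (a) holds everywhere.
Only the points $0,\infty,1,-1$ and $x$ can contribute to (WR). At the first
four, the entry in position $i+1$ is $-1,1,1,-1$ respectively, if at $0$ we
place the local symbol in position $i$. These four terms vanish because
$A_n(k)$ is torsion free. What remains is
\[
  0=\Bigl\{1,\ldots,x,\frac{x-1}{x+1},\ldots\Bigr\}_{k/k}
   =\frac{2}{x(x^2-1)}\,\Phi(\cdots\otimes dx\otimes dx\otimes\cdots).
\]
As $dx=0$ for $x=0,\pm1$, we get
$\Phi(\cdots\otimes dx\otimes dx\otimes\cdots)=0$ for all $x\in k$. Applying
this to $x+y$, $x$ and $y$ shows that $\Phi$ changes sign when two adjacent
factors are exchanged. Since $2$ is invertible, $\Phi$ factors through
$\Omega_k^n$. This gives $\phi$ and \eqref{eq:phi}.

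\sn
\textit{Definition of $\psi$}:
The formula for $\psi$ is multilinear over $\Z$, and $k$-linear in $x_0$. It
respects (PF) by the transitivity and linearity of the trace together with
\eqref{eq:norm}. It respects (WR) by Proposition~\ref{prop:rec}.

\sn
\textit{Proof of the bijection}:
By \eqref{eq:phi} we have $\psi\circ\phi=\Id$. Let $E/k$ be finite. The group
$\Omega_E^n=E\otimes_k\Omega_k^n$ is generated by the forms
$y_0\dlog y_1\cdots\dlog y_n$ with $y_0\in E$ and
$y_1,\ldots,y_n\in k^\times$. On these forms $N_{E/k}\circ\phi_E$ and
$\phi_k\circ\Tr_{E/k}$ agree by (PF), so the two maps are equal. Evaluating
them on $x_0\dlog x_1\cdots\dlog x_n\in\Omega_E^n$, we obtain
\[
  \{x_0,\ldots,x_n\}_{E/k}=\phi\circ\psi(\{x_0,\ldots,x_n\}_{E/k}).
\]
Hence $\phi\circ\psi=\Id$.
\end{proof}

The proof also shows how much of the modulus condition matters.

\begin{corollary}\label{cor:M}
Let $n\ge1$. For a real number $M\ge1$, define $A_{n,M}(k)$ in the same way
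as $A_n(k)$, with $Mv_P(g_0)$ in place of $2v_P(g_0)$ in
\eqref{eq:modulus}. Then $\psi$ gives $A_{n,M}(k)\simeq\Omega_k^n$ for every
$M>1$, whereas $A_{n,1}(k)=0$.
\end{corollary}

\begin{proof}
In positive characteristic all these groups vanish as before, so let
$\Char(k)=0$. Denote the left hand side of \eqref{eq:add} by $\Delta(h)$.
The relation (WR) now gives $\Delta(h)=0$ whenever $v_\infty(1-h)\ge M$.

Let $M>1$. Then \eqref{eq:div} still holds, so the proof of
Theorem~\ref{thm:main} applies as soon as we know that $\Delta(h)=0$ for
$v_\infty(1-h)\ge2$. Suppose that $v_\infty(1-h)\ge m$ for an integer
$m\ge2$, and put $\tilde h(t):=h(t)^{2^m}/h(t/2)$. Then
$v_\infty(1-\tilde h)\ge m+1$. The coefficient of $t^{-1}$ in $h$ is zero,
which means that $\sum_cv_c(h)c=0$. Together with $D(2c)=2D(c)+cD(2)$, this
gives $\Delta(\tilde h)=(2^m-2)\Delta(h)$. Descending induction on $m$ now
shows that $\Delta(h)=0$.

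For $M=1$ we may take $h=(t-x)/t$, and we find $D(x)=0$ for all $x\in k$. So
all symbols over $k$ vanish. These symbols generate $A_n(k)$ by
Theorem~\ref{thm:main}, and hence also its quotient $A_{n,1}(k)$.
\end{proof}

\end{document}
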